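\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ha}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\smallskip\noindent\textsc{Step #1: #2.} }

\begin{document}

\title[SBV regularity for balance laws: sharp condition and exceptional times]{SBV regularity for hyperbolic systems of balance laws:\\ the sharp non-degeneracy condition and the exceptional times}
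\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the strictly hyperbolic systems of balance laws, in one space dimension, whose $\BV$ solutions with finite wave production have no Cantor part. For each family, the states where genuine nonlinearity fails must be negligible along curves tangent to the eigenvector. No smallness, entropy condition or finite order of degeneracy is assumed, and the class of solutions contains the small vanishing viscosity solutions. For these we also study the times at which a Cantor part appears. For non-degenerate systems they are at most countable if no three fields degenerate at the same state, in particular for two equations. In general they are not: for analytic non-degenerate systems of five equations they can form a set of Hausdorff dimension arbitrarily close to one. This extends, and in one respect corrects, a theorem of Ancona, Caravenna and Marson.
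\end{abstract}

\subjclass[2020]{35L45, 35L65, 35B65}
\keywords{hyperbolic systems; balance laws; SBV regularity; vanishing viscosity solutions}
\maketitle
\tableofcontents

\section{Introduction and main statements}\label{S:intro}

We study the system of $N$ equations
\begin{equation}\label{E:sys}
u_t+A(u)u_x=g(t,x,u)\qquad\text{in }\Pi=(0,T)\times\R .
\end{equation}
The unknown takes values in a bounded open set $\Omega\subset\R^N$. The matrix $A\in C^1(\Omega)$ is strictly hyperbolic, with eigenvalues $\lambda_1<\dots<\lambda_N$. Its right and left eigenvectors $r_i,\ell_i$ satisfy $|r_i|=1$ and $\ell_i\cdot r_j=\delta_{ij}$. Balance laws $u_t+F(u)_x=g$ correspond to $A=DF$. The usual hypothesis on the source is the following.
\begin{description}
\item[(G)] $g$ is continuous, it is Lipschitz in $(x,u)$ uniformly in $t$, and $|g_x|\le\alpha(x)$ for some $\alpha\in L^1(\R)$.
\end{description}
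Whenever we speak of a \emph{vanishing viscosity solution}, $A$ is smooth, \textbf{(G)} holds, and $u$ is the solution with small total variation considered in \cite{BB,Ch,ACM1,ACM}. The properties of it that we need are listed in Appendix~\ref{S:cauchy}.

A $\BV$ function $w$ of one variable is always taken right-continuous. We split $Dw=D^aw+D^cw+D^jw$ into its absolutely continuous, Cantor and jump parts, and we set $D^\cont w=D^aw+D^cw$. The space $\SBV$ is defined by $D^cw=0$, and likewise in two variables \cite{AFP}. For a solution $u$ we write
\[
v_i^{c}(t)=\ell_i(u(t))\cdot D^cu(t),\qquad
v_i^{\cont}(t)=\ell_i(u(t))\cdot D^\cont u(t),\qquad
\Sigma(u)=\{t:\ D^cu(t)\ne0\}.
\]
The elements of $\Sigma(u)$ are the \emph{exceptional times}. The nonlinearity of the $i$-th field is described by
\[
\pi_i=\pi_i^{(1)}=\nabla\lambda_i\cdot r_i,\qquad
\pi_i^{(k+1)}=\nabla\pi_i^{(k)}\cdot r_i,\qquad Z_i=\{\pi_i=0\}.
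\]

Ambrosio and De Lellis \cite{AD} discovered that $\Sigma(u)$ is at most countable for a uniformly convex scalar conservation law. Robyr \cite{Ro} allowed sources and countably many inflection points; see also \cite{AGG} for fluxes that are convex but not uniformly so. Genuinely nonlinear systems were treated by Dafermos \cite{Da} for self-similar solutions and by Bianchini and Caravenna \cite{BC} for the Cauchy problem. For general systems there is the \emph{$\SBV$-like regularity} of vanishing viscosity solutions:
\begin{equation}\label{E:like}
\pi_i(u(t))\,v_i^c(t)=0\qquad\text{for all $i$ and all $t$ outside a countable set.}
\end{equation}
It is due to Bianchini and Yu \cite{BY} for conservation laws, and to Ancona, Caravenna and Marson \cite[\S 3]{ACM} for \eqref{E:sys}. The latter authors call $A\in C^M$ \emph{non-degenerate} if, for each $i$, the functions $\pi_i^{(k)}$, $k\le M$, have no common zero. Their main result \cite[Theorem 7]{ACM} asserts that $\Sigma(u)$ is then at most countable, so that $u$ is $\SBV$ in the strip.

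We first replace this hypothesis by a geometric one, which involves no higher derivatives.

\begin{definition}\label{D:weak}
The $i$-th field is \emph{weakly non-degenerate} if, for every $C^1$ curve $\gamma$ in $\Omega$,
\begin{equation}\label{E:weak}
\Ll^1\big(\{s:\ \gamma(s)\in Z_i,\ \gamma'(s)\text{ is a nonzero multiple of }r_i(\gamma(s))\}\big)=0 .
\end{equation}
A subset of $\Omega$ is \emph{countably transversal} to $r_i$ if it is covered by countably many sets $\{\phi=0,\ \nabla\phi\cdot r_i\neq0\}$ with $\phi\in C^1(\Omega)$.
\end{definition}

If $A$ is non-degenerate, then $Z_i$ is countably transversal to $r_i$: take $\phi=\pi_i^{(k)}$. Countable transversality of $Z_i$ implies \eqref{E:weak}, because each parameter in \eqref{E:weak} is then a simple zero of one of the functions $\phi\circ\gamma$.

We also enlarge the class of solutions. We allow any source and keep only the property that the total amount of waves created or cancelled is finite.

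\begin{definition}\label{D:sol}
A \emph{$\BV$ solution} is a function $u\in\BV_\loc(\Pi)$, with values in a compact subset of $\Omega$ and with $|D_xu|(\Pi)<\infty$, such that for some $G\in L^1_\loc(\Pi)$
\begin{equation}\label{E:BVsol}
D_tu+A(u)D_xu=G\,\Ll^2\qquad\text{outside the jump set of }u .
\end{equation}
Its $i$-waves are \emph{balanced} if there are a finite measure $\rho=dt\otimes\rho_t\ge0$ and a bounded Borel function $b$ on $\Pi$ such that:
\begin{itemize}
\item[(W1)] $|v_i^\cont(t)|\ll\rho_t$ for a.e.\ $t$;
\item[(W2)] $\sum_{x\in\R}|b(t,x)-\lambda_i(u(t,x))|$ is bounded by an integrable function of $t$;
\item[(W3)] $\partial_t\rho+\partial_x(b\rho)$ is a finite measure on $\Pi$.
\end{itemize}
\end{definition}

In \eqref{E:BVsol} we use the precise representative of $u$. By Vol'pert's chain rule, \eqref{E:BVsol} holds for all distributional solutions of $u_t+F(u)_x=G$ with the stated regularity. Condition (W2) lets the speed differ from $\lambda_i$ at countably many points of each time line, as it does at shocks. Balance laws for wave measures are also the main tool in \cite{BC,ACM}.

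\begin{theorem}[Characterization]\label{T:char}
For each $i$ the following are equivalent.
\begin{itemize}
\item[(a)] The $i$-th field is weakly non-degenerate.
\item[(b)] Every $\BV$ solution with balanced $i$-waves, on any strip, satisfies $v_i^c(t)=0$ for a.e.\ $t$.
\end{itemize}
If \textup{(a)} holds for all $i$, every $\BV$ solution whose waves are balanced in all families belongs to $\SBV_\loc(\Pi)$.
\end{theorem}

\begin{theorem}[$\SBV$ regularity]\label{T:SBV}
If all fields are weakly non-degenerate, then every vanishing viscosity solution belongs to $\SBV_\loc(\Pi)$, and $\Ll^1(\Sigma(u))=0$.

Conversely, let $A$ be smooth and let \eqref{E:weak} fail for some $i$ and some $C^2$ curve. Then there are a source satisfying \textup{\textbf{(G)}} and a continuous vanishing viscosity solution, of arbitrarily small total variation, for which every time is exceptional. If the curve is an integral curve of $r_i$, one can take $g=0$.
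\end{theorem}

Next we ask when the null set $\Sigma(u)$ is countable. The answer involves the number of fields that degenerate at the same state.

\begin{theorem}[Countably many exceptional times]\label{T:count}
Assume that all fields are weakly non-degenerate, that $Z_i\cap Z_j$ is countably transversal to $r_i$ for $i<j$, and that
\begin{equation}\label{E:triple}
\Ha^1(Z_i\cap Z_j\cap Z_k)=0\qquad\text{for }i<j<k .
\end{equation}
Then $\Sigma(u)$ is at most countable for every vanishing viscosity solution. In particular this holds for all non-degenerate systems satisfying \eqref{E:triple}, and so for all non-degenerate systems of two equations.
\end{theorem}

\begin{theorem}[Uncountably many exceptional times]\label{T:counter}
For every $\delta\in(0,1)$ there is a real-analytic, strictly hyperbolic, non-degenerate flux $F$, defined near $0\in\R^5$, with the following property. There are sources $g\in C^1$ satisfying \textup{\textbf{(G)}} and continuous vanishing viscosity solutions of $u_t+F(u)_x=g$, of arbitrarily small total variation, such that
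\[
\dim_{\mathcal H}\big(\Sigma(u)\cap[0,T']\big)\ge\frac1{1+\delta}\qquad\text{for every }T'>0 .
\]
\end{theorem}

Thus \eqref{E:triple} cannot be omitted from Theorem~\ref{T:count}, and in Theorem~\ref{T:SBV} there is no universal bound smaller than one on the dimension of $\Sigma(u)$.

\begin{remark}
Theorem~\ref{T:counter} shows that the countability assertion of \cite[Theorem 7]{ACM} for non-degenerate fluxes does not hold as stated (we refer to the arXiv version). The proof of the last lemma of \cite[\S 4]{ACM} uses that the tangent spaces of $Z_i$ lie in the span of $\{\ell_k\}_{k\ne i}$, that is, that they are orthogonal to $r_i$. Non-degeneracy gives only transversality. The genuinely nonlinear case and \eqref{E:like} do not depend on that lemma. We use \eqref{E:like} only in the proof of Theorem~\ref{T:count}.
\end{remark}

\begin{example}
Consider the system of elasticity $v_t-w_x=g_1$, $w_t-\sigma(v)_x=g_2$, with $\sigma$ smooth and $\sigma'>0$. Here $Z_1=Z_2=\{\sigma''(v)=0\}$, and both eigenvectors have a nonzero $v$-component. By Theorem~\ref{T:SBV}, all vanishing viscosity solutions are in $\SBV_\loc(\Pi)$ \emph{if and only if} $\Ll^1(\{\sigma''=0\})=0$. By Theorem~\ref{T:count}, $\Sigma(u)$ is at most countable if $\sigma''$ has at most countably many zeros, even of infinite order.
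\end{example}

\begin{example}
If $A$ is real-analytic, all vanishing viscosity solutions are in $\SBV_\loc(\Pi)$ if and only if no $\lambda_i$ is constant on an arc of an integral curve of $r_i$. Indeed, such an arc violates \eqref{E:weak}, and if there is none, the functions $\pi_i^{(k)}$, $k\ge1$, have no common zero.
\end{example}

\begin{example}
For smooth fluxes it is not enough to test \eqref{E:weak} on integral curves of $r_i$. Let $\varphi$ be smooth and strictly increasing, with $\varphi(0)=0$, and let $\{\varphi'=0\}$ have density one at $0$. Choose $f$ with $f_{ww}=z-\varphi(w)$ and $f_w(0,0)=0$, and consider near the origin
\[
w_t+f(w,z)_x=g_1,\qquad z_t+(z+z^2/2)_x=g_2 .
\]
The second field is genuinely nonlinear, and each integral curve $\{z=\text{const}\}$ of $r_1$ meets $Z_1=\{z=\varphi(w)\}$ at most once. Yet the smooth curve $(s,\varphi(s))$ violates \eqref{E:weak}. Hence for a suitable source a Cantor part is present at all times.
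\end{example}

Three questions are left open. For sources satisfying \textbf{(G)}, the sufficient and the necessary condition of Theorem~\ref{T:SBV} differ in the regularity of the test curves. We do not know whether \eqref{E:triple} can be omitted for non-degenerate systems with $g=0$, or with $N=3,4$. We also do not know whether the waves of an arbitrary entropy solution with large variation are balanced.

The paper is organized as follows.
\begin{itemize}
\item[\S\ref{S:like}] We derive $\SBV$-like regularity from the wave balance alone.
\item[\S\ref{S:weak}] We prove Theorems~\ref{T:char} and~\ref{T:SBV}.
\item[\S\ref{S:count}] We find a second constraint on the direction of the Cantor part and prove Theorem~\ref{T:count}.
\item[\S\ref{S:counter}] We construct the example of Theorem~\ref{T:counter}.
\end{itemize}
Two more technical parts are deferred to the appendices.
\begin{itemize}
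\item[\S\ref{S:cauchy}] We recall the theory of the Cauchy problem and check that its solutions have balanced waves.
\item[\S\ref{S:transport}] We prove the result on transported measures used in \S\ref{S:like}.
\end{itemize}

\section{\texorpdfstring{$\SBV$}{SBV}-like regularity for balanced waves}\label{S:like}

We often use the following fact \cite[Proposition 3.92]{AFP}: for a real $\BV$ function $f$ of one variable,
\begin{equation}\label{E:null}
|D^\cont f|\big(f^{-1}(B)\big)=0\qquad\text{whenever }\Ll^1(B)=0 .
\end{equation}
For a solution $u$ we denote by $\theta=\theta(t,x)$ the unit vector with $Du(t)=\theta\,|Du(t)|$.

In place of Oleinik-type estimates we use a statement about the continuity equation, proved in Appendix~\ref{S:transport}.

\begin{proposition}\label{P:transport}
Let $b$ be a bounded Borel function on $\Pi$ such that the pointwise variation of $b(t,\cdot)$ is at most $V(t)$, with $V\in L^1(0,T)$. Let $\rho=dt\otimes\rho_t\ge0$ be a finite measure such that $\partial_t\rho+\partial_x(b\rho)$ is a finite measure on $\Pi$. Then $D^cb(t)$ and $\rho_t$ are mutually singular for a.e.\ $t$.
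\end{proposition}

\begin{theorem}\label{T:like}
Let $u$ be a $\BV$ solution with balanced $i$-waves. Then, for a.e.\ $t$,
\[
u(t,x)\in Z_i\quad\text{and}\quad\theta(t,x)=\pm r_i(u(t,x))\qquad\text{for $|v_i^c(t)|$-a.e.\ }x .
\]
\end{theorem}

\begin{proof}
The Cantor part of \eqref{E:BVsol} reads
\begin{equation}\label{E:cantor}
D^c_tu+A(u)D^c_xu=0 .
\end{equation}
By Alberti's rank-one theorem \cite{Al}, $D^cu=a\otimes(n_t,n_x)\,|D^cu|$ with unit vectors $a$ and $n$. Hence $(n_t+n_xA(u))a=0$. Since $n_x\ne0$ at $|D_x^cu|$-a.e.\ point, $a$ is an eigenvector of $A(u)$ there. By slicing \cite[Theorems 3.107, 3.108]{AFP}, for a.e.\ $t$ the vector $\theta(t,x)$ is an eigenvector of $A(u(t,x))$ for $|D^cu(t)|$-a.e.\ $x$.

Fix such a $t$ and let $K_i=\{x:\theta=\pm r_i(u)\}$. Then $v_i^c(t)$ is concentrated on $K_i$. By (W2) and the chain rule,
\[
D^cb(t)\restriction_{K_i}=\nabla\lambda_i(u(t))\cdot D^cu(t)\restriction_{K_i}=\pi_i(u(t))\,v_i^c(t).
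\]
By (W2) and (W3), Proposition~\ref{P:transport} applies, so for a.e.\ $t$ the left side is singular with respect to $\rho_t$. By (W1) the right side is absolutely continuous with respect to $\rho_t$. Therefore both vanish.
\end{proof}

\section{\texorpdfstring{$\SBV$}{SBV}-regularity for weakly non-degenerate fluxes}\label{S:weak}

The first lemma is the form in which Definition~\ref{D:weak} is used.

\begin{lemma}\label{L:curve}
Let the $i$-th field be weakly non-degenerate, and let $w:\R\to\Omega$ have bounded variation, with $Dw=\theta|Dw|$. Then
\[
|D^\cont w|\big(\{x:\ w(x)\in Z_i,\ \theta(x)=\pm r_i(w(x))\}\big)=0 .
\]
\end{lemma}

\begin{proof}
Let $\varsigma(x)=|Dw|((-\infty,x])$. Since $|w(x)-w(x')|\le|\varsigma(x)-\varsigma(x')|$, we can write $w=\Gamma\circ\varsigma$ with $\Gamma:\R\to\R^N$ Lipschitz. Moreover $\varsigma_\#|D^\cont w|\le\Ll^1$. So for $|D^\cont w|$-a.e.\ $x$ the curve $\Gamma$ is differentiable at $\varsigma(x)$, and
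\[
\theta(x)=\lim_{r\downarrow0}\frac{w(x+r)-w(x-r)}{\varsigma(x+r)-\varsigma(x-r)}=\Gamma'(\varsigma(x)).
\]
It remains to see that $\{s:\Gamma(s)\in Z_i,\ \Gamma'(s)=\pm r_i(\Gamma(s))\}$ is a null set. By the Lusin--Whitney theorem, almost all of $\R$ is covered by countably many sets, on each of which $\Gamma$ and $\Gamma'$ agree with a $C^1$ curve and its derivative. Apply \eqref{E:weak} to the arcs of these curves that lie in $\Omega$.
\end{proof}

The second lemma provides the converse statements.

\begin{lemma}\label{L:converse}
Suppose that \eqref{E:weak} fails for a $C^1$ curve $\gamma$. Then there are $T>0$ and a continuous $\BV$ solution with balanced $i$-waves such that $v_i^c(t)\ne0$ for every $t\in[0,T]$. It has arbitrarily small total variation, it equals a fixed constant for large $|x|$, and its source $G$ is continuous.

If $A$ is smooth and $\gamma\in C^2$, then $G=g(t,x,u)$ for some $g$ that satisfies \textup{\textbf{(G)}} and vanishes for large $|x|$. If $\gamma$ is an integral curve of $r_i$, then $G=0$.
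\end{lemma}

\begin{proof}
We may assume that $0$ belongs to the set in \eqref{E:weak} and is a density point of it. Take $\eta>0$ so small that $\gamma$ is bi-Lipschitz on $[-3\eta,3\eta]$. Let $E\subset[-\eta,\eta]$ be a compact, nowhere dense subset of that set, of positive measure. Choose $\psi\in C_c^\infty(\R)$ with $\psi(s)=s$ on $[-2\eta,2\eta]$, $|\psi|\le3\eta$ and $\int|\psi'|\le12\eta$. Set
\[
\Gamma=\gamma\circ\psi,\qquad\lambda=\lambda_i\circ\Gamma,\qquad P=(A(\Gamma)-\lambda)\Gamma',\qquad X(t,s)=\int_0^s\mathbf 1_{\R\setminus E}+t\lambda(s).
\]
The continuous functions $\lambda'$ and $P$ vanish on $E$. Hence $X_s=(1+t\lambda')\mathbf 1_{\R\setminus E}$ a.e. If $T\|\lambda'\|_\infty\le1/2$, then $X(t,\cdot)$ is an increasing Lipschitz homeomorphism of $\R$ for $t\in[0,T]$. Define continuous functions $u$ and $G$ by
\[
u(t,X(t,s))=\Gamma(s),\qquad G(t,X(t,s))=\frac{P(s)}{1+t\lambda'(s)} .
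\]
From $u(t,x)=\gamma(0)+\int\mathbf 1_{\{X(t,s)\le x\}}\Gamma'(s)\,ds$ we get
\[
Du(t)=X(t)_\#(\Gamma'ds),\qquad\partial_tu(t)=-X(t)_\#(\lambda\Gamma'ds).
\]
Since $dx=X(t)_\#(X_s\,ds)$, it follows that $u_t+A(u)u_x=X(t)_\#(P\,ds)=G\,dx$. The total variation of $u(t)$ is $O(\eta)$. The $i$-waves are balanced, with $b=\lambda_i(u)$ and $\rho_t=X(t)_\#(|\Gamma'|ds)$; the measure in (W3) is zero. The set $X(t,E)$ is Lebesgue null and has $|v_i^\cont(t)|$-measure $\int_E|\Gamma'|>0$. Thus $v_i^c(t)\neq0$. If $\gamma$ is an integral curve of $r_i$, then $P=0$.

Let now $A$ be smooth and $\gamma\in C^2$. Then $G(t,X(t,s))$ is Lipschitz in $s$, uniformly in $t$. Moreover
\[
|s-s'|\le C\big(|X(t,s)-X(t,s')|+|\Gamma(s)-\Gamma(s')|\big).
\]
Indeed, either $s,s'\in[-2\eta,2\eta]$, where $\Gamma$ is bi-Lipschitz, or at least a third of the interval between them lies outside $[-\eta,\eta]$. Consequently $|G(t,x)-G(t,x')|\le L(|x-x'|+|u(t,x)-u(t,x')|)$ for some $L$. Take $\chi\in C_c^\infty(\R)$ equal to one on the supports of all $G(t,\cdot)$, and define componentwise
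\[
g_k(t,x,v)=\chi(x)\inf_{x'\in\R}\big\{G_k(t,x')+L|x-x'|+L|v-u(t,x')|\big\}.
\]
This function satisfies \textbf{(G)}, and $g(t,x,u(t,x))=G(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:char}]
Theorem~\ref{T:like} and Lemma~\ref{L:curve} show that (a) implies (b). Lemma~\ref{L:converse} shows that (b) implies (a). If $v_i^c(t)=0$ for all $i$ and a.e.\ $t$, then $D_x^cu=0$ by slicing, and $D_t^cu=0$ by \eqref{E:cantor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:SBV}]
By Lemmas~\ref{L:vv} and~\ref{L:balanced}, a vanishing viscosity solution is a $\BV$ solution whose waves are balanced in all families. So Theorem~\ref{T:char} gives the first assertion. The converse follows from Lemma~\ref{L:converse} and the second part of Lemma~\ref{L:vv}, after shortening the time interval if necessary.
\end{proof}

\section{Countability of the exceptional times}\label{S:count}

By \eqref{E:null}, where $u(t)$ takes values in a hypersurface, the direction $\theta$ of its Cantor part is tangent to it. This was observed in \cite[\S 4]{ACM}. We show that, apart from countably many times, $A(u)\theta$ is tangent as well.

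\begin{proposition}\label{P:second}
Let $u$ be a vanishing viscosity solution and $\phi\in C^1(\Omega)$. For all $t$ outside a countable set,
\[
\nabla\phi(u)\cdot\theta=0\quad\text{and}\quad\nabla\phi(u)\cdot A(u)\theta=0\qquad|D^cu(t)|\text{-a.e.\ on }\{x:\phi(u(t,x))=0\}.
\]
\end{proposition}

\begin{proof}
Let $y=\phi(u)$, $\mu_t=|Du(t)|$ and $\nu_t=|D^cu(t)|\restriction_{\{y(t)=0\}}$. By \eqref{E:null}, $D^\cont y(t)$ vanishes on $\{y(t)=0\}$. This gives the first identity at all times, and it shows that $|Dy(t)|\perp\nu_t$.

\step{1}{Choice of the times}
Let $\Psi$ be any map from $[0,T)$ into a space with a countable base. Then for all $\tau$ outside a countable set there are $t_n>\tau$ with $t_n\to\tau$ and $\Psi(t_n)\to\Psi(\tau)$. This classical remark goes back to W.\,H.~Young: if it fails at $\tau$, then $\tau$ is a right-isolated point of $\Psi^{-1}(U)$ for some basic open set $U$, and a subset of $\R$ has at most countably many right-isolated points. We apply it to
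\[
\Psi(t)=\big(\mu_t(I),\ \nu_t(I),\ |Dy(t)|(I)\big)_{I}\in\R^{\mathbb N},
\]
where $I$ runs over the open intervals with rational endpoints. Fix such $\tau$ and $(t_n)$.

\step{2}{Localization}
By differentiation of measures, $\nu_\tau$-a.e.\ point $\xi$ has the following property, where $\bar\theta=\theta(\tau,\xi)$. For every $\eps>0$ there is an open interval $I\ni\xi$ such that $M=\mu_\tau(I)<\eps$ and
\begin{equation}\label{E:loc1}
\Ll^1(I)+(\mu_\tau-\nu_\tau)(I)+|Dy(\tau)|(I)+|Du(\tau)-\bar\theta\mu_\tau|(I)<\eps M .
\end{equation}
Shrinking $I$ slightly, we may take its endpoints rational. By Step 1, for $t=t_n$ and $n$ large,
\begin{equation}\label{E:loc2}
\mu_t(I)<2M,\qquad(\mu_t-\nu_t)(I)+|Dy(t)|(I)<\eps M .
\end{equation}
Put $\bar u=u(\tau,\xi)$. Since $u(t_n)\to u(\tau)$ in $L^1(I)$, we also have $|u(t)-\bar u|\le4M$ on $I$ for large $n$.

In the rest of the proof $\lambda_j,r_j,\ell_j$ are evaluated at $\bar u$. We set $a_j=(\ell_j\cdot\bar\theta)(\nabla\phi(\bar u)\cdot r_j)$, and we must show that $\sum_j\lambda_ja_j=0$. With $\hat\lambda$ as in Appendix~\ref{S:cauchy}, let
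\[
h=t-\tau,\qquad d=\hat\lambda h,\qquad I'=\{x\in I:\dist(x,\partial I)>3d\},\qquad B_x=[x-2d,x+2d].
\]
For every measure $\sigma\ge0$, Fubini's theorem gives
\begin{equation}\label{E:fub}
\int_{I'}\sigma(B_x)\,dx\le4d\,\sigma(I).
\end{equation}
We write $f\approx\tilde f$ if $\int_{I'}|f-\tilde f|\le c(\eps)Mh$ for all large $n$, where $c(\eps)\to0$ as $\eps\to0$ with $\xi$ fixed.

\step{3}{Linearization}
By \eqref{E:lin} and \eqref{E:loc1}, for large $n$ the difference $\ell_j\cdot u(t,x)-\ell_j\cdot u(\tau,x-\lambda_jh)$ has $L^1$ norm at most $C\eps Mh$ on $\{x\in I:\dist(x,\partial I)>d\}$. Let $W(x)=\mu_\tau((-\infty,x])$. By \eqref{E:loc1} and \eqref{E:fub}, for fixed shifts $|z|,|z'|\le d$,
\[
u(\tau,x+z)-u(\tau,x+z')\approx\bar\theta\,\big(W(x+z)-W(x+z')\big).
\]
In particular $\|u(t)-u(\tau)\|_{L^1(I')}\le CMh$. Since $\nabla\phi$ is continuous at $\bar u$, we obtain
\begin{align}
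y(t,x)-y(\tau,x)&\approx k(x):=\sum_ja_j\big(W(x-\lambda_jh)-W(x)\big),\label{E:k}\\
\ell_j\cdot\big(u(t,x+\lambda_jh+d)-u(t,x+\lambda_jh-d)\big)&\approx(\ell_j\cdot\bar\theta)\big(W(x+d)-W(x-d)\big).\label{E:mass}
\end{align}
Note that $|k(x)|\le C(W(x+d)-W(x-d))$. By Fubini's theorem and dominated convergence,
\begin{equation}\label{E:mean}
\lim_{n\to\infty}\frac1h\int_{I'}k\,dx=-M\sum_j\lambda_ja_j .
\end{equation}

\step{4}{Conclusion}
Fix $j$ with $\ell_j\cdot\bar\theta\ne0$. Every $x\in I'$ falls in one of three cases.
\begin{itemize}
\item Both $y(\tau)$ and $y(t)$ have a zero in $B_x$. Then the left side of \eqref{E:k} has modulus at most $(|Dy(\tau)|+|Dy(t)|)(B_x)$.
\item $y(\tau)$ has no zero in $B_x$. Then $\nu_\tau(B_x)=0$, so $|k(x)|\le C(\mu_\tau-\nu_\tau)(B_x)$.
\item $y(t)$ has no zero in $B_x$. Then the left side of \eqref{E:mass} has modulus at most $C(\mu_t-\nu_t)(B_x)$, while its right side controls $|k(x)|$.
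\end{itemize}
We integrate over the three sets and use \eqref{E:loc1}--\eqref{E:fub}. This gives $k\approx0$. By \eqref{E:mean}, $|\sum_j\lambda_ja_j|\le c(\eps)$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
Consider the countably many functions $\phi$ used to cover the sets $Z_i\cap Z_j$. Discard the countably many times at which \eqref{E:like} fails, or at which Proposition~\ref{P:second} fails for one of these functions. At any remaining time let $J(x)=\{j:\ell_j(u)\cdot\theta\ne0\}$, which is not empty. By \eqref{E:like}, for $|D^cu(t)|$-a.e.\ $x$ we have $u(t,x)\in Z_j$ for all $j\in J(x)$.

The points where $J$ has one element are $|D^cu(t)|$-negligible by Lemma~\ref{L:curve}. Those where it has at least three are negligible by \eqref{E:triple} and by \eqref{E:null}, applied to each component of $u(t)$. At almost every point where $J=\{i,j\}$, $i<j$, one of our functions satisfies $\phi(u)=0$ and $\nabla\phi(u)\cdot r_i(u)\neq0$. By Proposition~\ref{P:second}, the numbers $a_l=(\ell_l\cdot\theta)(\nabla\phi\cdot r_l)$ satisfy
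\[
a_i+a_j=0,\qquad\lambda_ia_i+\lambda_ja_j=0,\qquad a_i\ne0 .
\]
This is impossible because $\lambda_i\ne\lambda_j$. Hence $D^cu(t)=0$.
\end{proof}

\section{A non-degenerate system with uncountably many exceptional times}\label{S:counter}

With three speeds $-1,0,1$, the two constraints of Proposition~\ref{P:second} have the solution $(1,-2,1)$. We use three copies of a singular profile, moving with these speeds, whose second difference vanishes on a product of Cantor sets. Two further unknowns spread the waves out away from that product and focus them again on it.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Fix an integer $Q\ge5/\delta$ and let $m=8Q+34$. In this proof the index $j$ runs over $\{-1,0,1\}$.

\step{1}{The flux}
The unknown is $(w_{-1},w_0,w_1,p,q)$. Put $(c_{-1},c_0,c_1)=(1,-2,1)$ and
\[
y=\sum_jc_jw_j,\qquad\Lambda_j(s,p,q)=\frac{j+ps}{1-qs}.
\]
The five components of the flux are
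\[
F_j=\int_0^{w_j}\Lambda_j(s,p,q)\,ds+y^m,\qquad F_2=2p+\frac{p^2}2,\qquad F_3=3q+\frac{q^2}2 .
\]
Then $F$ is analytic near the origin and $DF(0)=\operatorname{diag}(-1,0,1,2,3)$. The last two fields are genuinely nonlinear near the origin.

The matrix $DF$ is block triangular, and the first three eigenvectors have no $p$- or $q$-component. On $\{p=q=0\}$ the first block has entries $j\delta_{jk}+my^{m-1}c_k$. Its eigenvalues are therefore $j+mc_jy^{m-1}+O(y^{2m-2})$. Along the corresponding integral curve through the origin, $y=c_js+O(s^2)$, so the eigenvalue equals $j+mc_j^ms^{m-1}+O(s^m)$. Thus $\pi^{(m-1)}(0)\neq0$ for these three fields. By continuity $F$ is strictly hyperbolic and non-degenerate in a small ball $\Omega$ around the origin.

\step{2}{The profile}
Let $\eta>0$ be small. Set $a_n=2^n$, $b_n=8n^2a_n$, $\omega_0=\eta$ and $\omega_n=\omega_{n-1}/b_n$. We define three compact subsets of $[0,\eta]$, made of the sums $\sum_{n\ge1}d_n\omega_n$ whose integer digits satisfy, respectively,
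\[
E:\ 0\le d_n\le b_n-2,\qquad E':\ 0\le d_n<a_n,\qquad E'':\ a_n\le d_n<b_n-a_n .
\]
Then $E''\pm E'\subset E$, with no carries, and $\Ll^1(E'')=\eta\prod_n(1-\frac1{4n^2})>0$.

Note that $\log\omega_{n+1}/\log\omega_n\to1$. The probability measure on $E'$ with independent uniform digits gives mass $\prod_{k\le n}a_k^{-1}=\omega_n^{1-o(1)}$ to each choice of the first $n$ digits. So it gives mass at most $r^{1-o(1)}$ to intervals of length $r\to0$. By the mass distribution principle, $E'$ has dimension one in every neighbourhood of $0$.

Define
\[
X(s)=\int_0^s\dist(z,E)^\delta\,dz,\qquad W=X^{-1},\qquad\Sigma=X(E'),\qquad K=X(E'').
\]
The map $X$ is an increasing homeomorphism of $\R$, and $X'$ is $\delta$-H\"older. Since $X'=0$ on $E$, the sets $\Sigma$ and $K$ are Lebesgue null.

An interval with length in $[2\omega_n,2\omega_{n-1})$ contains some $[k\omega_n,(k+1)\omega_n]$, $k\in\mathbb Z$. The last open subinterval of length $\omega_{n+1}$ of the latter misses $E$, so $X$ increases there by at least $c\,\omega_{n+1}^{1+\delta}$. Hence $W$ is locally H\"older with every exponent less than $1/(1+\delta)$, in particular with exponent $1/2$. As $W(\Sigma)=E'$, we get
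\begin{equation}\label{E:dim}
\dim_{\mathcal H}(\Sigma\cap[0,T'])\ge1/(1+\delta)\qquad\text{for all }T'>0 .
\end{equation}

Let $\sum d_n\omega_n\in E$ and $s=\sum_{k<n}d_k\omega_k+l\omega_n$ with an integer $0\le l<d_n$. Then $E\cap[s,s+\omega_n]$ is a translate of $E\cap[0,\omega_n]$ and contains both endpoints. Therefore $X(\sum d_n\omega_n)=\sum d_nX(\omega_n)$. Since there are no carries, $W(x-jt)=W(x)-jW(t)$ for $t\in\Sigma$ and $x\in K$. In particular
\begin{equation}\label{E:second}
\sum_jc_jW(x-jt)=0\qquad\text{on }\K:=\Sigma\times K\subset[0,\eta]^2 .
\end{equation}

\step{3}{The solution near $\K$}
Let $d$ be the distance from $\K$ in the plane. Let $\Theta$ be the fourth power of the regularized distance \cite[Chapter VI, Theorem 2]{St}. Thus $\Theta\in C^3(\R^2)$ is smooth outside $\K$, and with absolute constants
\[
C^{-1}d^4\le\Theta\le Cd^4,\qquad|D^k\Theta|\le Cd^{4-k}\quad(k\le3).
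\]
Let $\zeta$ be a smooth even probability density supported in $[-1,1]$. For $0\le\vartheta\le1$ set
\[
\Xi(s,\vartheta)=\vartheta s+\int X(s+\vartheta^Qz)\,\zeta(z)\,dz .
\]
This function is $C^1$, and it is smooth for $\vartheta>0$. In $s$ it is an increasing homeomorphism, with $\Xi_s\ge\vartheta$. On the rectangle $\mathcal R=[0,\eta]\times[-3\eta,3\eta]$ we define a continuous function $U=(w_{-1},w_0,w_1,p,q)$ by
\begin{equation}\label{E:implicit}
\Xi(w_j,\Theta)=x-jt,\qquad p=\Theta_t,\qquad q=\Theta_x .
\end{equation}
It is smooth outside $\K$. Since $\pm X(\pm s)\ge(s-\eta)^2/2$ for $\eta\le s\le1$, we have $\sup_{\mathcal R}|U|\to0$ as $\eta\to0$.

For $|s|\le1$ and $\eta$ small, the function $f=x-jt-\Xi(s,\Theta(t,x))$ satisfies $f_x\ge1/2$ and $|f_t|\le2$ on $\mathcal R$. Also $w_j>s$ exactly where $f>0$. So $w_j$ is nondecreasing in both directions $(\pm1,4)$ of the $(t,x)$-plane, that is,
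\begin{equation}\label{E:mono}
|D_tw_j|\le4D_xw_j .
\end{equation}
In particular $w_j(t,\cdot)$ is monotone, and the total variation of $U(t)$ tends to $0$ with $\eta$, uniformly in $t$.

\step{4}{The source}
From now on constants may depend on $\eta$. Let
\[
e(s,\vartheta)=\Xi_\vartheta-s=Q\vartheta^{Q-1}\int X'(s+\vartheta^Qz)\,z\zeta(z)\,dz .
\]
Put $h=\vartheta^Q$. Since $X'$ is $\delta$-H\"older and $\int z\zeta=0$, the last integral is $O(h^\delta)$. Its first derivatives in $(s,h)$ are $O(h^{\delta-1})$, and so are those of $\int X'(s+hz)\zeta(z)\,dz$. As $h^\delta\le\vartheta^5$, we find
\begin{equation}\label{E:moll}
|e|\le C\vartheta^{Q+4},\qquad|\nabla_{s,\vartheta}e|\le C\vartheta^4,\qquad|\nabla_{s,\vartheta}\Xi_s|\le C\vartheta^{-Q}.
\end{equation}
We differentiate \eqref{E:implicit} outside $\K$, with $e$ and $\Xi_s$ evaluated at $(w_j,\Theta)$:
\[
\Xi_s\,\partial_xw_j=1-(w_j+e)q,\qquad\Xi_s\,\partial_tw_j=-j-(w_j+e)p .
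\]
With $\Xi_s\ge\Theta$ and \eqref{E:moll}, this gives $|\nabla w_j|\le C\Theta^{-1}$, and then
\[
\big|\nabla\big(1/\Xi_s(w_j,\Theta)\big)\big|+|\nabla^2w_j|\le C\Theta^{-Q-3}.
\]
It also gives, with $\Lambda_j=\Lambda_j(w_j,p,q)$,
\[
R_j:=\partial_tw_j+\Lambda_j\,\partial_xw_j=-\frac{e\,(p+\Lambda_jq)}{\Xi_s},\qquad|R_j|+|\nabla R_j|\le C\Theta .
\]
Next, $|X(w_j)-(x-jt)|=|\Xi(w_j,0)-\Xi(w_j,\Theta)|\le C\Theta$. The H\"older continuity of $W$ and \eqref{E:second} then yield $|y|\le Cd^{1/2}\le C\Theta^{1/8}$. By the choice of $m$,
\[
|\nabla(y^m)|+|\nabla^2(y^m)|\le C\Theta^{(m-2)/8-Q-3}=C\Theta .
\]
Hence $H_j=R_j+\partial_x(y^m)$, extended by zero on $\K$, belongs to $C^1(\mathcal R)$.

Outside $\K$ we have $U_t+F(U)_x=g^0(t,x,U)$, where the first three components of $g^0$ are
\[
g^0_j(t,x,v)=H_j(t,x)+\partial_pF_j(v)\,\Theta_{tx}(t,x)+\partial_qF_j(v)\,\Theta_{xx}(t,x),
\]
and the last two are $\Theta_{tt}+(2+\Theta_t)\Theta_{tx}$ and $\Theta_{tx}+(3+\Theta_x)\Theta_{xx}$. So $g^0\in C^1$. Since $\Ll^1(\Sigma)=0$, the measure $D_xw_j=dt\otimes Dw_j(t)$ gives no mass to $\K$. By \eqref{E:mono}, neither does $|DU|$. The equation therefore holds in the sense of measures in the whole interior of $\mathcal R$.

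\step{5}{Conclusion}
Take $\chi\in C_c^\infty((-3\eta,3\eta);[0,1])$, equal to one on $[-2\eta,2\eta]$ and with total variation $2$. Define
\[
u=\chi(x)U,\qquad g^1=u_t+F(u)_x-\chi\,g^0(t,x,u),\qquad g(t,x,v)=\chi(x)\,g^0(t,x,v)+g^1(t,x).
\]
The function $g^1$ vanishes for $|x|<2\eta$ and is smooth for $x\notin[0,\eta]$. Hence $g$ is $C^1$, vanishes for large $|x|$, and satisfies \textbf{(G)}. The function $u$ is a continuous solution of $u_t+F(u)_x=g(t,x,u)$ on $[0,\eta]\times\R$, and its total variation tends to $0$ with $\eta$. By Lemma~\ref{L:vv} it is the vanishing viscosity solution with its initial datum, on a possibly shorter time interval.

Let $t\in\Sigma$. For $x\in K$ we have $\Theta(t,x)=0$, so $w_0(t,x)=W(x)$. Thus the continuous function $w_0(t,\cdot)$ maps the null set $K$ onto $E''$, which has positive measure. It is not absolutely continuous, and so $D^cu(t)\ne0$. We conclude by \eqref{E:dim}.
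\end{proof}

\begin{remark}
One can also keep the source fixed and still make the initial variation arbitrarily small. Restrict $u(0)$ to a small interval around a point of $K$ and extend it by constants. By finite speed of propagation the new solution equals $u$ in a triangle above that interval. Every relatively open nonempty subset of $E''$ has positive measure, so all small $t\in\Sigma$ are still exceptional.
\end{remark}

\appendix

\section{Facts on the Cauchy problem}\label{S:cauchy}

Let $A$ be smooth and let $g$ satisfy \textbf{(G)}. Fix a bound $\hat\lambda>\max_i\sup|\lambda_i|$ for the speed of propagation. Denote by $S_h$ the semigroup of \cite{BB} for the system with $g=0$. We use three known properties. The first and the third are those of the construction in \cite{ACM1}, which rests on \cite{AM,Ch} and is reviewed in \cite[Appendix A]{ACM}.

\begin{itemize}
\item[(P1)] Vanishing viscosity solutions are Lipschitz in time with values in $L^1_\loc$. They are the trajectories of an evolution operator $P_{t,\tau}$, which is $L^1$-Lipschitz in the datum and satisfies $P_{\tau+h,\tau}w=S_hw+h\,g(\tau,\cdot,w)+o(h)$ in $L^1_\loc$.

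\item[(P2)] Let $I=(x_1,x_2)\ni\xi$ and $I_h=(x_1+\hat\lambda h,x_2-\hat\lambda h)$. Let $U^\flat$ solve $U_t+A(w(\xi))U_x=0$ with $U^\flat(0)=w$. Then $\limsup_{h\downarrow0}h^{-1}\|S_hw-U^\flat(h)\|_{L^1(I_h)}\le C|Dw|(I)^2$; see \cite[\S 15]{BB}.

\item[(P3)] For a.e.\ $t$, $u(t)$ is the $L^1_\loc$ limit of piecewise constant approximations $u^\nu(t)$, obtained by front tracking and fractional steps. The total strength of their fronts is uniformly bounded, and that of the non-physical fronts is at most $\eps_\nu\to0$. A front $x_\alpha(t)$ of the $k$-th family, with size $s_\alpha$ and states $u^\pm$, satisfies
\[
|u^+-u^-|\le C|s_\alpha|,\qquad|\ell_j(u^-)\cdot(u^+-u^-)|\le Cs_\alpha^2\ \ (j\ne k),\qquad|\dot x_\alpha-\lambda_k(u^-)|\le C(|s_\alpha|+\eps_\nu).
\]
At each interaction or update point, take the modulus of the difference between the total strengths of the outgoing and the incoming $k$-fronts. The sum of these quantities is bounded uniformly in $\nu$. This follows from the interaction, cancellation and source estimates in \cite[Lemma 4.2, Remark 4.3, Lemma 5.2]{ACM1}.
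\end{itemize}

By (P1) and (P2) with $w=u(\tau)$, a vanishing viscosity solution satisfies, for every $\tau<T$,
\begin{equation}\label{E:lin}
\limsup_{h\downarrow0}\frac1h\big\|u(\tau+h)-U^\flat(h)-h\,g(\tau,\cdot,u(\tau))\big\|_{L^1(I_h)}\le C\,|Du(\tau)|(I)^2 .
\end{equation}
The next lemma is a standard consequence of estimates of this kind, which are due to Bressan \cite{Br}.

\begin{lemma}\label{L:vv}
A vanishing viscosity solution is a $\BV$ solution with $G=g(t,x,u)$.

Conversely, let $g$ vanish for large $|x|$. Let $u$ be a $\BV$ solution with $G=g(t,x,u)$ which is continuous on $[0,T]\times\R$, equals a fixed constant for large $|x|$, and has uniformly small total variation. Then $u(t)=P_{t,0}u(0)$ on the interval of existence of $P$.
\end{lemma}

\begin{proof}
For a.e.\ $\tau$ the map $t\mapsto u(t)$ has a weak$^*$ derivative $\dot u(\tau)$, and $D_tu=dt\otimes\dot u(t)$. By \eqref{E:lin}, the measure
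\[
\sigma=\dot u(\tau)+A(u(\tau))Du(\tau)-g(\tau,\cdot,u(\tau))\Ll^1
\]
satisfies $|\sigma|(I)\le C|Du(\tau)|(I)^2$ for all bounded open intervals $I$. So $\sigma$ is concentrated on the jumps of $u(\tau)$, and \eqref{E:BVsol} follows by slicing.

For the converse, the equation shows that $u$ is Lipschitz in time with values in $L^1$. Fix $\tau$ and $\eps>0$. Cover a large compact interval, with overlap at most two, by finitely many open intervals $I$ with $|Du(\tau)|(I)<\eps$. For each of them, $u(\tau+\cdot)-U^\flat$ solves the frozen linear system with zero datum and right side $g+(A(u(\tau,\xi))-A(u))D_xu$. Since $u$ and $g$ are continuous, Duhamel's formula bounds the norm in \eqref{E:lin}, for small $h$, by
\[
C\eps\int_\tau^{\tau+h}|Du(t)|(I)\,dt+o(h).
\]
We compare with \eqref{E:lin} for the trajectory of $P$ starting from $u(\tau)$, and sum over the intervals. As $\eps$ is arbitrary, $\|u(\tau+h)-P_{\tau+h,\tau}u(\tau)\|_{L^1}=o(h)$. Hence the Lipschitz map $\tau\mapsto P_{t,\tau}u(\tau)$ has zero right derivative, and it is constant.
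\end{proof}

\begin{lemma}\label{L:balanced}
The waves of a vanishing viscosity solution are balanced in every family.
\end{lemma}

\begin{proof}
Summing over the $i$-fronts of $u^\nu(t)$, define
\[
\rho_i^\nu(t)=\sum_\alpha|s_\alpha|\,\delta_{x_\alpha(t)},\qquad m_i^\nu(t)=\sum_\alpha|s_\alpha|\,\dot x_\alpha\,\delta_{x_\alpha(t)} .
\]
By the last part of (P3), the measures $\partial_t\rho_i^\nu+\partial_xm_i^\nu$ are uniformly bounded on $\Pi$. So for $\varphi\in C_c^1(\R)$ the functions $t\mapsto\int\varphi\,d\rho_i^\nu(t)$ have uniformly bounded variation. By Helly's theorem and a diagonal argument, along a subsequence $\rho_i^\nu(t)\rightharpoonup\rho_i(t)$ for all $i$ and $t$. We may also assume that $m_i^\nu\rightharpoonup m_i$ on $\Pi$. Then $\partial_t\rho_i+\partial_xm_i$ is a finite measure. Put $\bar\rho_t=\sum_k\rho_k(t)$.

Fix $t$ with $u^\nu(t)\to u(t)$, and a bounded interval $I$ whose endpoints are not atoms of $\bar\rho_t$. The fronts in $I$ have total strength $\bar\rho_t(I)+o(1)$. Hence
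\[
\sup_{x,x'\in I}|u^\nu(t,x)-u(t,x')|\le C\bar\rho_t(I)+o(1).
\]
By (P3), for any $x'\in I$ the speeds of the $i$-fronts in $I$ differ from $\lambda_i(u(t,x'))$ by at most $C\bar\rho_t(I)+o(1)$. Also by (P3),
\[
|\ell_i(u(t,x'))\cdot Du^\nu(t)|(I)\le C\rho_i(t)(I)+C\bar\rho_t(I)^2+o(1).
\]
We apply this on a partition into such intervals, let $\nu\to\infty$, and then let the mesh tend to zero. With $a(t,x)=\bar\rho_t(\{x\})$, we obtain for $\varphi\in C_c(\R)$
\begin{gather*}
|\ell_i(u(t))\cdot Du(t)|\le C\rho_i(t)+Ca(t,\cdot)\,\bar\rho_t,\\
\limsup_{\nu}\Big|\int\varphi\,dm_i^\nu(t)-\int\varphi\,\lambda_i(u(t))\,d\rho_i(t)\Big|\le C\int|\varphi|\,a(t,\cdot)\,d\rho_i(t).
\end{gather*}
The first inequality gives (W1), because $a(t,\cdot)\bar\rho_t$ is purely atomic. We integrate the second in time by Fatou's lemma. It shows that $m_i=b\rho_i$ for a Borel function $b$, which we can choose with $|b-\lambda_i(u)|\le Ca$ everywhere. Since $\sum_xa(t,x)\le\bar\rho_t(\R)\le C$, (W2) and (W3) follow.
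\end{proof}

The last proof uses only the bounds in (P3), and not their smallness.

\section{Transported measures and Cantor parts}\label{S:transport}

We label the mass of $\rho$ in increasing order and follow the labels in time. Labels of this kind are familiar from the Lagrangian representation of waves \cite{BM}, which Marconi \cite{Ma} used for the regularity of scalar equations.

\begin{proof}[Proof of Proposition~\ref{P:transport}]
Multiplying $\rho$ by cutoff functions, we may assume that it has compact support in $\Pi$. We set $b(t,\cdot)=0$ at the null set of times where its variation is infinite.

\step{1}{Reduction to a conserved measure}
The vector measure $\mathbf T=(1,b)\rho$ has finite divergence. It is acyclic: if $0\le f\le1$ and $f\mathbf T$ is divergence free, testing with the function $t$ gives $\int f\,d\rho=0$. We apply Smirnov's theorem \cite[Theorem C]{Sm}; see also \cite{PS}. It states that such a measure is the integral of oriented Lipschitz arcs with respect to a finite measure $\mathfrak m$, and that its mass is the integral of their lengths. By the latter property the tangent of $\mathfrak m$-a.e.\ arc is a.e.\ a positive multiple of $(1,b)$. So the arcs are graphs of solutions of $\dot z=b(t,z)$ on intervals $I_z$, and for a.e.\ $t$
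\[
\rho_t=\int\mathbf 1_{I_z}(t)\,\delta_{z(t)}\,d\mathfrak m(z).
\]

Let $B(t,x)$ be the convex hull of $b(t,x-)$, $b(t,x)$ and $b(t,x+)$. This set-valued map is bounded, measurable in $t$ and upper semicontinuous in $x$. Hence $\dot z\in B(t,z)$ has a solution on $[0,T]$ through every point, and its solutions form a closed set for uniform convergence \cite[\S 7]{Fi}. By measurable selection we extend each arc to such a solution $\hat z$. Put
\[
\hat\rho_t=\int\delta_{\hat z(t)}\,d\mathfrak m(z)\ge\rho_t .
\]
These measures have constant mass $L$ and uniformly bounded supports. They solve $\partial_t\hat\rho+\partial_x(\hat b\hat\rho)=0$, where $\hat b(t,x)$ is the mean velocity of the curves through $(t,x)$. Since $B$ is convex, we can take a Borel version with $\hat b\in B$ everywhere. Then $\hat b(t,\cdot)=b(t,\cdot)$ at the continuity points of $b(t,\cdot)$, and the pointwise variation of $\hat b(t,\cdot)$ is at most $3V(t)$. It suffices to show that $D^cb(t)\perp\hat\rho_t$ for a.e.\ $t$.

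\step{2}{Labels}
For $0<s<L$ let $X(t,s)=\inf\{x:\hat\rho_t((-\infty,x])\ge s\}$. Then $X(t,\cdot)$ is nondecreasing and $\hat\rho_t=X(t)_\#ds$. The curves $\hat z$ are uniformly Lipschitz, so $X$ is uniformly Lipschitz in $t$. The measures $dt\otimes X(t)_\#(X_t\,ds)$ and $\hat b\hat\rho$ have bounded supports and the same $x$-derivative $-\partial_t\hat\rho$. Therefore they coincide.

If $s<s'$ and $X(t,s)=X(t,s')$, the function $X(\cdot,s')-X(\cdot,s)\ge0$ has a minimum at $t$. So $X_t(t,s)=X_t(t,s')$ whenever both exist. Thus $X_t(t,\cdot)$ is a function of $X(t,\cdot)$, and we conclude that
\[
X_t(t,s)=Y(t,s):=\hat b(t,X(t,s))\qquad\text{for a.e.\ }(t,s).
\]
The pointwise variation of $Y(t,\cdot)$ is at most $3V(t)$. We denote by $X_s$ and $Y_s$ the pointwise derivatives, which exist a.e.

\step{3}{$Y_s=0$ a.e.\ on $\{X_s=0\}$}
The measure $D_sY$ is finite on $(0,T)\times(0,L)$, and its absolutely continuous part is $Y_s\Ll^2$. Disintegrating its singular part with respect to $s$, we write
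\[
D_sY=Y_s\Ll^2+\kappa_s\otimes ds+\kappa' .
\]
Here $\kappa'$ is concentrated on $(0,T)\times N_0$ with $\Ll^1(N_0)=0$. By Fubini's theorem, $\kappa_s$ is a singular measure on $(0,T)$ for a.e.\ $s$.

Differentiate $X(t,\cdot)=X(0,\cdot)+\int_0^tY(t',\cdot)\,dt'$ in $s$, and take absolutely continuous parts. For every $t$ and a.e.\ $s$ we get
\[
X_s(t,s)=X_s(0,s)+\int_0^tY_s(t',s)\,dt'+\kappa_s((0,t)).
\]
For a.e.\ $s$, the right side is a $\BV$ function of $t$ which equals $X_s(t,s)$ for a.e.\ $t$ and has derivative $Y_s(t,s)$ for a.e.\ $t$. The derivative of a $\BV$ function vanishes a.e.\ on its zero set. This proves the claim.

\step{4}{Conclusion}
Fix $t$ such that $Y_s(t,\cdot)=0$ a.e.\ on $\{X_s(t,\cdot)=0\}$, and omit it from the notation. Let $K$ be a Lebesgue-null Borel set of continuity points of $b$ on which $D^cb$ is concentrated. By \eqref{E:null}, $X_s=0$ a.e.\ on $X^{-1}(K)$. So there is a $\sigma$-compact set $E\subset X^{-1}(K)$ of full measure in $X^{-1}(K)$, at every point of which $X$ is continuous and $Y$ has derivative zero.

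The $\sigma$-compact set $K'=X(E)$ satisfies $\hat\rho_t(K\setminus K')=0$. A real function maps the set where its derivative is zero to a null set, so $b(K')=Y(E)$ is null. By \eqref{E:null} again, $|D^cb|(K')=0$. Hence $D^cb$ is concentrated on the $\hat\rho_t$-null set $K\setminus K'$.
\end{proof}

\end{document}
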